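# Flat directions of the supersymmetric $U(1)_{Y'}\otimes U(1)_{B-L}$ model and the order at which they are lifted

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all renormalizable flat directions of the supersymmetric $SU(3)_C\otimes SU(2)_L\otimes U(1)_{Y'}\otimes U(1)_{B-L}$ model with a type-I seesaw. We then add generic operators suppressed by a scale $M$ and let all scalar fields $x$ adjust. We prove that the supersymmetric potential obeys $V\ge c|x|^{24}/M^{20}$ near the origin and that this exponent is optimal. Thus the flattest directions, which we identify, are lifted at order $n=13$. The same method shows that the maximal order in the minimal supersymmetric standard model is $n=10$, whereas the usual level-by-level counting gives $n=9$.

## I. Introduction

Neutrino masses, the baryon asymmetry and dark matter all call for an extension of the Standard Model (SM). In supersymmetric extensions, much of the relevant cosmology takes place along flat directions, where the renormalizable potential vanishes [1–3]. Operators suppressed by a large scale $M$ lift such a direction as $V\sim|x|^{2n-2}/M^{2n-6}$. The order $n$ fixes the amplitude $(mM^{n-3})^{1/(n-2)}$ that the fields reach under a negative squared mass $-m^2$.

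For the Minimal Supersymmetric Standard Model (MSSM) with $R$-parity, the standard catalog is that of Gherghetta, Kolda and Martin [4]. It assigns $n=9$ to a direction made of $Q,U,E$, $n=7$ to one made of $D,L$, and $n\le6$ to the rest. Basbøll [5] argued that right-handed neutrinos reduce the maximum to $n=6$. More recently, He et al. [6] computed the renormalizable vacuum moduli space of the MSSM, and Nakamura and Yamada [7] studied the $DDDLL$ direction under an additional $\mathbb Z_4^R$ symmetry that allows its square, of degree 10.

The orders in Refs. [4,5] come from evaluating the $F$-terms, level by level, on the renormalizable flat directions. This gives the potential on a straight ray, which need not be the bottom of the valley. For instance, in $W=yH_2LE+\lambda H_2L\,DDD/M^2$ the second term seems to lift $DDDLL$ at $n=5$. But $F_{H_2}$ is cancelled by $E=-\lambda DDD/(yM^2)$, a shift too small to change the limiting direction. The need to eliminate massive fields first is familiar, for example from flux vacua [8]. Here it is harder to meet, because many fields can shift at different rates.

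Gauging $B-L$ explains $R$-parity and also changes the flat directions [9]. Montero, Pleitez, Rodriguez and Sánchez-Vega [10] built a supersymmetric model in which $U(1)_Y$ is replaced by $U(1)_{Y'}\otimes U(1)_{B-L}$. They obtained its spectrum and proposed a few flat directions among the sleptons and Higgs fields. We give all flat directions of this model, including squarks, and the exact maximal lifting order with every shift allowed.

The paper is organized as follows. Sections II and III give the fields and the Lagrangian. In Sec. IV we define the lifting order and derive an inequality for the scalar potential. The flat directions are found in Sec. V and their lifting is determined in Sec. VI. Section VII treats the MSSM, and Sec. VIII contains our conclusions.

## II. Particle content

The chiral superfields of Ref. [10] are listed in Table I. The hypercharge is $Y=Y'+(B-L)$, and the first six fields come in three families.

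**Table I.** Quantum numbers.

| | $Q$ | $U$ | $D$ | $L$ | $E$ | $N$ | $H_1$ | $H_2$ | $\phi_1$ | $\phi_2$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $SU(3)_C$ | $3$ | $\bar3$ | $\bar3$ | 1 | 1 | 1 | 1 | 1 | 1 | 1 |
| $SU(2)_L$ | 2 | 1 | 1 | 2 | 1 | 1 | 2 | 2 | 1 | 1 |
| $Y'$ | 0 | $-1$ | 1 | 0 | 1 | $-1$ | 1 | $-1$ | $-2$ | 2 |
| $B-L$ | $\frac13$ | $-\frac13$ | $-\frac13$ | $-1$ | 1 | 1 | 0 | 0 | 2 | $-2$ |

The same letters denote the scalar components, which form a vector $x\in\mathbb C^{54}$. For doublets, $a\wedge b=a^1b^2-a^2b^1$. Color is contracted in $Q_iU_j$ and $Q_iD_j$, so these are doublets. We write $G^c$ for the complexified gauge group.

## III. The Lagrangian

### A. The superpotential

We take canonical kinetic terms and, in units $M=1$,
$$W=W_3+\sum_a c_aO_a ,\tag{1}$$
$$W_3=\big(f^u_{ij}Q_iU_j+f^\nu_{ij}L_iN_j\big)\wedge H_1+\big(f^d_{ij}Q_iD_j+f^l_{ij}L_iE_j\big)\wedge H_2+\tfrac12 f^M_{ij}\phi_2N_iN_j .\tag{2}$$
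The five Yukawa matrices are arbitrary but invertible. As is customary [2,4], we omit the soft terms and the bilinears $\mu_HH_1H_2$ and $\mu_\phi\phi_1\phi_2$, whose coefficients are of the order of the soft masses.

The $O_a$ form a basis of homogeneous gauge invariants of degrees 4 to 13, and $W_4$ denotes the quartic part of $W$. Higher terms would change $\nabla W$ by $O(|x|^{13})$ and affect none of our estimates. *Generic* will mean that $c=(c_a)$ lies outside a set of measure zero.

### B. Gauge-invariant operators

We use two published results.

i) Every polynomial in $Q,U,D,L,E$ that is invariant under the SM gauge group is a polynomial in the thirteen types of generators of Table II, taken with all family assignments [4,5]. Here $(QQQ)_4$ is the isospin-3/2 color singlet. At $H_1=H_2=0$, an invariant of the present model is therefore a sum of $B-L$ neutral monomials in these generators and in $N,\phi_1,\phi_2$, which we also call generators.

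**Table II.** Generators without Higgs doublets. The subscript is the degree.

| Class | Generators | $B-L$ |
|---|---|---|
| $I_3$ | $LLE,\ UDD,\ QDL$ | $-1$ |
| $I_4$ | $QQQL,\ QUQD,\ QULE,\ UUDE$ | $0$ |
| $I_5^+$ | $UUUEE,\ QUQUE,\ QQQQU$ | $+1$ |
| $I_5^-$ | $DDDLL$ | $-3$ |
| $I_7$ | $(QQQ)_4LLLE,\ UUDQDQD$ | $-1$ |

ii) The closure of every $G^c$ orbit contains a $D$-flat point, and two $D$-flat points at which all holomorphic invariants agree are gauge equivalent [11]. In particular, some homogeneous invariant of positive degree is nonzero at each nonzero $D$-flat point.

## IV. The scalar potential

### A. The lifting order

The potential is
$$V=|\nabla W|^2+\tfrac12\sum_Ag_A^2(\mathcal D^A)^2,\qquad \mathcal D^A=x^\dagger T^Ax .\tag{3}$$
Up to signs and the raising of indices, the $F$-terms of $W_3$ are
$$\begin{aligned}
F_{H_1}&=f^u_{ij}Q_iU_j+f^\nu_{ij}L_iN_j, & F_{H_2}&=f^d_{ij}Q_iD_j+f^l_{ij}L_iE_j,\\
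F_{Q_i}&=f^u_{ij}U_j\otimes H_1+f^d_{ij}D_j\otimes H_2, & F_{L_i}&=f^\nu_{ij}N_jH_1+f^l_{ij}E_jH_2,\\
F_{U_j}&=f^u_{ij}Q_i\wedge H_1, & F_{D_j}&=f^d_{ij}Q_i\wedge H_2,\\
F_{N_j}&=f^\nu_{ij}L_i\wedge H_1+\phi_2f^M_{jk}N_k, & F_{E_j}&=f^l_{ij}L_i\wedge H_2,\\
F_{\phi_2}&=\tfrac12N^Tf^MN, & F_{\phi_1}&=0 .
\end{aligned}\tag{4}$$
A unit vector $x_0$ is a *flat direction* if these terms and all $\mathcal D^A$ vanish there.

We say that a unit vector $x_0$ is *lifted by order $k$* if, for some $C>0$,
$$V(x)\ge C|x|^{2k-2}\quad\text{for all small }x\text{ with }x/|x|\text{ close to }x_0 .\tag{5}$$
The *lifting order* $n(x_0)$ is the infimum of such $k$. This definition allows every shift that is small compared with $|x|$. Directions that are not flat have $n=3$, and flat directions have $n\ge4$.

### B. An inequality for generic couplings

For generic $c$ there is a constant $C$ such that, near the origin,
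$$|O_a(x)|\le C\,|x|\,|\nabla W(x)|\qquad\text{for all }a .\tag{6}$$
This is a form of the generic strict Thom condition of singularity theory, due to Teissier and to Henry, Merle and Sabbah [12]. We include the standard argument.

Let $O=(O_a)$. If Eq. (6) fails at $c$, then for each $s>0$ there is an $x$ with
$$|x|<s,\qquad s\,|O(x)|>|x|\,|\nabla W(x)| .\tag{7}$$
The set of such $c$ is semialgebraic, so if its measure is positive it contains an open set. On that set a solution $x(s,c)$ can be chosen semialgebraically [13]. By Puiseux's theorem with parameters [14], a bounded semialgebraic function of $(s,c)$ becomes real analytic in $(\tau,c)$ near $\tau=0$ after we shrink the open set and put $s=\tau^p$ for a suitable integer $p$.

Let $\tau^k$ and $\tau^l$ be the highest powers that divide $x$ and $\nabla W(x)$, identically in $c$. Put $w(\tau,c)=W(x(\tau,c))$. Since $w(0,c)=0$ and $\partial_\tau w=\nabla W\cdot\partial_\tau x$, the function $w$ is divisible by $\tau^{k+l}$. Hence so is
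$$O_a(x)=\frac{\partial w}{\partial\,\mathrm{Re}\,c_a}-\nabla W\cdot\frac{\partial x}{\partial\,\mathrm{Re}\,c_a}.$$
At any $c$ where the leading coefficients of $x$ and $\nabla W$ are nonzero, this contradicts Eq. (7) as $\tau\to0$. If $\nabla W(x)$ vanishes identically, the same identity gives $O(x)=0$, again contradicting Eq. (7). This proves Eq. (6).

An invariant of degree $k$ that is nonzero at $x_0$ has size $|x|^k$ in a cone around $x_0$. Equation (6) therefore gives the following rule.

**Rule.** *If a gauge invariant of degree $k$, with $4\le k\le13$, is nonzero at $x_0$, then $x_0$ is lifted by order $k$.*

## V. Flat directions

Suppose first that $H_1\wedge H_2\neq0$. Then $F_Q=F_L=0$ gives $U=D=E=N=0$, and the conditions on $F_U,F_D,F_N,F_E$ give $Q=L=0$. The $D$-terms leave
$$H_1^\dagger H_2=0,\qquad|H_1|=|H_2|,\qquad|\phi_1|=|\phi_2| .\tag{8}$$

Suppose next that $H_1\wedge H_2=0$, with $H_1,H_2$ not both zero. If $H_2\ne0$, then $F_D=F_E=0$ makes all doublets parallel to $H_2$. If $H_2=0$, then $F_L=0$ gives $N=0$, and $F_U=F_N=0$ makes all doublets parallel to $H_1$. Parallel doublets cannot cancel the $SU(2)_L$ $D$-terms, so this case does not occur.

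All other flat directions are thus the $D$-flat solutions of
$$\begin{gathered}H_1=H_2=0,\qquad \phi_2N=0,\qquad N^Tf^MN=0,\\ Qf^uU+Lf^\nu N=0,\qquad Qf^dD+Lf^lE=0 .\end{gathered}\tag{9}$$
Among the combinations considered in Ref. [10], $\phi_1\phi_2$ is flat. The combinations $LH_1N$ and $\phi_2NN$ are only $D$-flat: they carry quartic potentials governed by the neutrino Yukawa couplings.

## VI. Lifting of the flat directions

We shall show that, for generic couplings:

i) every flat direction in which only $D,L,\phi_1$ are nonzero has $n=13$;

ii) those in which only $Q,U,E,\phi_2$ are nonzero have $n\le11$, and some have $n=11$;

iii) all other flat directions have $n\le8$.

Each upper bound is obtained in the form of Eq. (5). Since the unit sphere is compact, it follows that near the origin
$$V(x)\ \ge\ \mathrm{const}\times\frac{|x|^{24}}{M^{20}},\tag{10}$$
with a positive constant. By i), the exponent cannot be lowered.

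### A. Upper bounds

If $H_1\wedge H_2$, $\phi_1\phi_2$ or some $I_4$ is nonzero at the flat direction $x_0$, the Rule gives $n=4$. Otherwise Eq. (9) holds, and by Sec. III B there are nonzero generators of both signs of $B-L$. The positive one is $N$, $\phi_1$ or an $I_5^+$. There are four cases.

1. *Some $I_3\neq0$.* Then $NI_3$, $\phi_1I_3^2$ or $I_5^+I_3$ is nonzero. Their degrees are 4, 7 and 8.

2. *All $I_3=0$ and some $I_5^-\ne0$.* Then $\det D\neq0$ and the $L_i$ span $\mathbb C^2$. The vanishing of $UDD$, $QDL$ and $LLE$ gives $U=Q=E=0$. If $N\ne0$, we use $N^3I_5^-$, of degree 8. If $N=0$, only $D,L,\phi_1$ are nonzero, and we use $\phi_1^3(I_5^-)^2$, of degree 13.

3. *All $I_3=0$ and some $I_7\neq0$.* We show in Sec. VI B that $x_0$ is lifted by order 5.

4. *The only nonzero negative generator is $\phi_2$.* Then $N=\phi_1=0$, so some $\phi_2(I_5^+)^2$, of degree 11, is nonzero. Setting $D=L=0$ changes no generator, so statement ii) of Sec. III B implies that $x_0$ itself has $D=L=0$.

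### B. The generators of degree seven

Here $H_1=H_2=0$ and all $I_3$ and $I_4$ vanish at $x_0$. We consider sequences with $t=|x|\to0$ and $x/t\to x_0$.

*The case $(QQQ)_4LLLE\neq0$.* Since $E\ne0$ and $LLE=0$, we have $L_i=\lambda_i\ell$ for one doublet $\ell$. The generator is proportional to the determinant of the three color vectors $q_i=Q_i\wedge\ell$, so these are independent. Then $QDL=QULE=0$ gives $D=U=0$ at $x_0$.

Suppose $\nabla W=o(t^4)$ along a sequence. Equation (6), applied to the operators $QULE$, gives $U=o(t^2)$. The $D$ and $E$ components of $\nabla W$ give $Q_i\wedge H_2=O(t^3)$ and $L_i\wedge H_2=O(t^3)$. The doublets of $x_0$ span $\mathbb C^2$, so $H_2=O(t^2)$. Since $H_1$ and $D$ are $o(t)$, both terms of $F_Q$ in Eq. (4) are $o(t^3)$. Therefore $\partial W_4/\partial Q$ vanishes at $x_0$.

Only $QQQL$ contributes to this derivative. Choose $\ell'$ with $\ell'\wedge\ell=1$ and write $Q_i=q_i\otimes\ell'+X_{im}q_m\otimes\ell$. Then
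$$\epsilon_{abc}(Q_i^a\wedge Q_j^b)(Q_k^c\wedge L_l)=\lambda_l\det q\,\big(\epsilon_{imk}X_{jm}+\epsilon_{jmk}X_{im}\big).\tag{11}$$
The expressions in parentheses span the linear functions of the traceless part of $X$. The $QQQL$ terms thus reduce to $\det q\,\sum_l\lambda_l\,\mathrm{tr}(\kappa_lX)$, with three arbitrary traceless coupling matrices $\kappa_l$. Generically these are linearly independent, so the derivative with respect to $X$ is nonzero for every $\lambda\neq0$. This contradiction shows that $x_0$ is lifted by order 5.

*The case $UUDQDQD\ne0$.* Now $UUD\neq0$ and the doublets $Q_iD_j$ span $\mathbb C^2$. The vanishing of $QDL$, $UUDE$ and $QUQD$ gives $L=0$, $E=0$ and $Q_iU_j=0$. Hence the $U_j$ span a color plane $\Pi$, and $Q_i=q\otimes w_i$, where $q$ annihilates $\Pi$ and the $w_i$ span $\mathbb C^2$. Some $D_j$ lies outside $\Pi$, so $UDD=0$ forces $D_j=\delta_jd$ for one vector $d\notin\Pi$. We normalize $q\cdot d=1$.

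Suppose $\nabla W=o(t^3)$. Its $U$ and $D$ components give $H_1,H_2=O(t^2)$, so on a subsequence both $H_1/t^2$ and $H_2/t^2$ converge. Let $h$ be the first limit. The only quartic term contributing to $\partial W_4/\partial Q$ at $x_0$ is $\kappa_{ijkl}(Q_iU_j)\wedge(Q_kD_l)$, with 81 independent couplings. Write $U_j=a_j\pi_1+b_j\pi_2$ in a basis of $\Pi$. The components of $\partial W/\partial Q$ along $\pi_1$ and $\pi_2$ give
$$f^u_{ij}a_jh+\kappa_{ijkl}a_jw_k\delta_l=0,\qquad f^u_{ij}b_jh+\kappa_{ijkl}b_jw_k\delta_l=0 .\tag{12}$$

These are 12 independent linear conditions on $\kappa$, because the four family tensors $a\otimes w^\alpha\otimes\delta$ and $b\otimes w^\alpha\otimes\delta$, with $\alpha=1,2$, are independent. Up to changes of basis, they depend on two planes and one line in family space, and on $h$. That makes 8 parameters. The couplings for which a solution exists therefore form a set of dimension at most $81-12+8<81$. Generically, $x_0$ is lifted by order 4.

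This completes the upper bounds.

### C. Curved valleys

For the lower bounds we construct curves on which $V$ is small. Give each field $X$ an integer weight $1\le\omega_X\le k-1$, congruent modulo $k$ to a conserved charge, as in Table III.

**Table III.** Weights. The last two rows are used in Sec. VII, with $p=1$ for matter fields and $p=0$ for Higgs fields.

| $k$ | Charge | $Q$ | $U$ | $D$ | $L$ | $E$ | $N$ | $H_1$ | $H_2$ | $\phi_1$ | $\phi_2$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| 13 | $5Y'+12(B-L)$ | 4 | 4 | 1 | 1 | 4 | 7 | 5 | 8 | 1 | 12 |
| 11 | $-2Y'+3(B-L)$ | 1 | 1 | 8 | 8 | 1 | 5 | 9 | 2 | 10 | 1 |
| 10 | $-6Y+5p$ | 3 | 3 | 1 | 1 | 3 | 5 | 4 | 6 | – | – |
| 10 | $18Y+5p$ | 1 | 1 | 7 | 7 | 1 | – | 8 | 2 | – | – |

Every monomial of $W$ then has a weight that is a positive multiple of $k$. Let $W^{(0)}$ be the part of weight $k$. Let $z$ denote the fields of weight one and $y$ the others. Suppose that $\xi=(z,y)$ satisfies
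$$\partial W^{(0)}/\partial y=0 .\tag{13}$$
On the curve $X(t)=t^{\omega_X}\xi_X$ we have
$$\frac{\partial W}{\partial X}=t^{k-\omega_X}\left[\frac{\partial W^{(0)}}{\partial X}(\xi)+O(t^k)\right].$$
Consequently
$$x(t)=tz+O(t^2),\qquad\nabla W(x(t))=O(t^{k-1}).\tag{14}$$

It remains to cancel the $D$-terms. Let $x_0$ be $D$-flat with finite stabilizer in $G^c$. The derivative of $\mathcal D^A(e^{\varepsilon\cdot T}x_0)$ with respect to the real parameter $\varepsilon^B$, at $\varepsilon=0$, is the invertible matrix $x_0^\dagger\{T^A,T^B\}x_0$. By the implicit function theorem, every point near $x_0$ is made $D$-flat by an element of $G^c$ near the identity.

If $z$ is near $x_0$, we apply this to $x(t)/t$. Since $W$ is invariant, $|\nabla W|$ changes by a bounded factor. We obtain a curve with $V=O(t^{2k-2})$ whose direction is near $x_0$. Thus:

*If Eq. (13) has solutions with $z$ arbitrarily close to such an $x_0$, then $n(x_0)\ge k$.*

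We shall also use Chevalley's theorem: the parameters for which a system of polynomial equations and non-vanishing conditions is solvable form a constructible set. If that set contains a Euclidean open set, it contains a dense Zariski open set. By the implicit function theorem, one solution with surjective Jacobian, for one choice of couplings, therefore proves solvability for generic couplings.

### D. The $D,L,\phi_1$ directions

Up to gauge and family rotations, phases and normalization, these directions are
$$D_{ja}=\sqrt2\,\delta_{ja},\qquad L_1=(\sqrt2,0),\qquad L_2=(0,\sqrt2),\qquad L_3=0,\qquad\phi_1=\sqrt3 .\tag{15}$$
A gauge generator that annihilates $D$ and $L$ must also annihilate $\det D$ and $L_1\wedge L_2$. Its Abelian part therefore vanishes, and then so does the rest. Hence the stabilizer is finite.

Take $k=13$ and $z=(D,L,\phi_1)$, with $\det D\ne0$, $L$ of rank two and $\phi_1\neq0$. The field $\phi_2$ does not occur in $W^{(0)}$, since $W$ has no bilinear terms, and we set it to zero. The remaining unknowns are
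$$v=(Q,U,E,H_1)\in\mathbb C^{32},\qquad\rho=(N,H_2)\in\mathbb C^5 .$$
Let $J_r$ run over the components of $UDD$, $QDL$, $LLE$ and $L\wedge H_1$. Each has $Y=0$, $B-L=-1$ and weight 6. At fixed $z$, they span all linear functions of $v$. Consider the allowed superpotential
$$W=W_3+\sum_iN_i\,(U_iD_1D_2)+\phi_1\sum_{r,s}\gamma_{rs}J_rJ_s .\tag{16}$$
For this choice,
$$W^{(0)}=\tfrac12v^TKv+\rho^TRv+f^u_{ij}(Q_iU_j)\wedge H_1,\tag{17}$$
where $K$ can be made any symmetric matrix by choosing $\gamma$.

The $5\times32$ matrix $R$ has rank 5. Indeed, its $U$ columns span the three $N$ rows through the second term of Eq. (16), and its $Q$ columns span the two $H_2$ rows through $f^d$. Choose $K$ nondegenerate on $\ker R$. Then $v=\rho=0$ solves Eq. (13), and the Hessian
$$\begin{pmatrix}K&R^T\\R&0\end{pmatrix}$$
is invertible.

Equation (13) is therefore solvable on a dense Zariski open set of pairs $(z,c)$. For generic $c$ it is solvable for a dense set of $z$. Thus $n\ge13$ at every direction of the form (15), which proves i).

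### E. The $Q,U,E,\phi_2$ directions

Take $k=11$ and $z=(Q,U,E,\phi_2)$, and write $A_{ij}=Q_iU_j$. We require
$$\det U\ne0,\qquad E\ne0,\qquad\phi_2\neq0,\qquad\text{the }A_{ij}\text{ span }\mathbb C^2 .\tag{18}$$
Set $H_1=H_2=D=\phi_1=0$. The weights show that $\phi_1$ does not occur in $W^{(0)}$. They also show that the $H_1$, $L$ and $D$ components of Eq. (13) are the 17 conditions
$$Qf^uU=0,\qquad\frac{\partial W_4}{\partial L}(z)=0,\qquad\frac{\partial W_4}{\partial D}(z)=0 .\tag{19}$$
The $N$ component equates $\phi_2f^MN$ to a polynomial in $z$, and determines $N$. The $H_2$ component equates $Lf^lE$ to a polynomial in $z$ and $N$, and can be solved for $L$. It therefore suffices to solve Eqs. (18) and (19).

In these holomorphic equations we may absorb $f^u$ into $U$. Let $\tilde U^1=U_2\times U_3$ and cyclically, and put $(B_1,B_2,B_3)=(A_{21},A_{31},A_{11})$. Choose
$$\begin{aligned}W_4={}&E_1\big(A_{22}\wedge L_1+A_{23}\wedge L_2+A_{32}\wedge L_3\big)\\&+\sum_j(Q_1D_j)\wedge B_j-\sum_{j,a}e_{ja}\,\tilde U^a\!\cdot D_j,\end{aligned}\qquad 
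e=\begin{pmatrix}0&-E_1&0\\E_1&0&0\\E_2&-E_1&E_3\end{pmatrix}.\tag{20}$$
At $U_{ja}=\delta_{ja}$ and $E_1=1$, Eq. (19) becomes
$$A_{11}+A_{22}+A_{33}=0,\qquad A_{22}=A_{23}=A_{32}=0,\qquad A_{1a}\wedge B_j=e_{ja}.\tag{21}$$
A solution is
$$A_{11}=A_{21}=-A_{33}=(1,0),\qquad A_{12}=A_{31}=(0,1),\qquad E_2=E_3=0,$$
with the other $A_{ij}$ zero. Its Jacobian has rank 17, as the following successive variations show.

- $A_{22},A_{23},A_{32},A_{33}$ control the first eight equations and appear in no others.
- The three doublets $A_{1a}$ control the six equations with $j=1,2$, since $B_1,B_2$ form a basis.
- The rescaling $A_{21}\to sA_{21}$, $A_{12}\to A_{12}/s$ preserves those fourteen equations and changes the one with $(j,a)=(3,2)$.
- $E_2$ and $E_3$ control the last two equations and appear in no others.

Hence Eqs. (18) and (19) have a solution $z$ for generic couplings.

Finally, we show that $z$ is equivalent to a $D$-flat point with finite stabilizer. Let $g\in G^c$ vary so that $gz$ stays bounded, and let $s_X$ be the factor by which its Abelian part multiplies the field $X$. By Eq. (18), $s_U^3$, $s_E$ and $s_{\phi_2}$ are bounded. Table I gives $s_U^6s_E^4s_{\phi_2}=1$, so they are also bounded away from zero. The Abelian part thus stays in a compact set. So does the $SL(3)$ part, because $U$ is invertible, and so does the $SL(2)$ part, because the $A_{ij}$ span $\mathbb C^2$.

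The orbit of $z$ is therefore closed, with finite stabilizer, and it contains a $D$-flat point $gz$. This point satisfies Eq. (9). Applying $g$ to the curve of Eq. (14) and cancelling the $D$-terms as before gives $n\geq11$ in the direction of $gz$. This proves ii).

### F. The field amplitude

Add a universal negative squared mass, as may be induced during inflation [2], and minimize $V-m^2|x|^2$ on a small fixed ball in which Eq. (10) holds. Let $x_m$ be a minimizer. Below, $C$ denotes various positive constants.

The curves of Sec. VI D show that, for small $m$, the minimum is at most $-Cm^{24/11}$. Since $V\geq 0$, this implies $|x_m|\ge Cm^{1/11}$. Equation (10) gives the opposite bound. Hence
$$|x_m|\asymp(mM^{10})^{1/11}\qquad(m/M\to0).\tag{22}$$
Near any direction not of the form (15), we have $V\ge C|x|^{20}$, so a negative energy requires $|x|\le Cm^{1/9}$. The direction of $x_m$ therefore approaches the family (15).

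## VII. The MSSM

Remove $N$, $\phi_1$, $\phi_2$ and the extra gauge factor, and let the $O_a$ be all invariants of degrees 4 to 10 that are even under matter parity. Equation (6) and the Rule hold for these operators.

If $H_1\wedge H_2$ or some $L_i\wedge H_1$ is nonzero, its square gives $n=4$. Otherwise a nonzero Higgs doublet would make all doublets parallel, by $F_U=F_D=F_E=0$, so $H_1=H_2=0$. A nonzero $I_4$ then gives $n=4$, and a nonzero $I_3$ gives $n\le6$. If these vanish and $I_7\ne0$, Sec. VI B applies unchanged and gives $n\le5$. As in Sec. VI A, the remaining directions involve only $D,L$ or only $Q,U,E$. They are lifted by order 10 through $(I_5^\pm)^2$.

Both families attain this bound.

- For $D,L$, use the third row of Table III and repeat Sec. VI D with $\rho=H_2$, dropping the factor $\phi_1$ and the $N$ term from Eq. (16). Every such direction has $n=10$, whereas the level-by-level orders are 5 and 7 [4].
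- For $Q,U,E$, use the fourth row and repeat Sec. VI E without $N$ and $\phi_2$, now with $s_U^3s_E^2=1$. The solutions of Eqs. (18) and (19) have $n=10$. They are $Q,U,E$ directions that survive $W_4$, for which the level-by-level order is 9 [4].

Thus, for the MSSM with generic couplings,
$$V(x)\ \ge\ \mathrm{const}\times\frac{|x|^{18}}{M^{14}}\tag{23}$$
near the origin, and the exponent is optimal.

The maximum remains 10 if three singlets $N$ are added, with invertible $f^\nu$, negligible Majorana masses and no gauged $B-L$. Directions with $N\ne0$ are lifted through $N^4$, the other upper bounds are unchanged, and Sec. VI D applies with $\rho=(N,H_2)$. The level-by-level maximum in that case is 6 [5].

## VIII. Conclusions

We have found all renormalizable flat directions of the supersymmetric $U(1)_{Y'}\otimes U(1)_{B-L}$ model, Eqs. (8) and (9). For any invertible Yukawa matrices and generic higher couplings: i) the $D,L,\phi_1$ directions are lifted at order exactly 13; ii) the $Q,U,E,\phi_2$ directions reach order 11; and iii) all others are lifted by order 8. In the MSSM the maximal order is 10. These values arise because small shifts of other fields cancel the $F$-terms that appear earlier on a straight ray.

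The results are classical and asymptotic in $|x|/M$. We have not estimated the constants, which depend on the couplings, and small Yukawa couplings may narrow the range in which the power laws apply. We do not claim that the bound 8 in iii) is optimal. Since Affleck–Dine amplitudes depend on $n$, estimates that use the straight-ray orders of these directions should be re-examined along the curved valleys.
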